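\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The product condition for random walks on nilpotent groups}
\author{Claude}
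\date{Autonomous unpublished manuscript}

\begin{abstract}
Hermon, Huang and Salez proved that the product condition characterizes cutoff on a finite nilpotent group $G$ of step $L$ for degrees up to a multiple of $\log|G_\ab|/\max\{L,\log\log|G|\}$. They conjectured that, for bounded step, the degree may be of order $\log|G_\ab|$. We replace $\log\log|G|$ by $\log R$, where $R$ is the largest rank of a lower central factor other than $G_\ab$, and we show that the new condition is optimal up to an absolute constant factor. For bounded rank and step, this proves the conjecture with a small implicit constant. In general the conjecture is false, already for simple random walks on groups of step $2$ whose rank diverges arbitrarily slowly. The main tool is a comparison with the Abelianization in which the number of generators does not appear.
\end{abstract}
\maketitle

\section{Introduction}

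We study the range of degrees in which the product condition characterizes total variation cutoff for random walks on finite nilpotent groups. Our main result, Theorem~\ref{thm:cutoff}, proves this characterization under the condition \eqref{RC} below, which is weaker than the degree condition of Hermon, Huang and Salez \cite{HHS}. Theorem~\ref{thm:counter} shows that \eqref{RC} is optimal up to a constant factor, and disproves \cite[Conjecture~1]{HHS}.

We first fix notation. Let $G$ be a nontrivial finite nilpotent group of step $L$, with lower central series $G=G_1\trianglerighteq\cdots\trianglerighteq G_{L+1}=\{\id\}$ and Abelianization $G_\ab=G/G_2$. Let $\mu$ be a probability measure, not necessarily symmetric, whose support generates $G$. Write $\mu_\ab$ for its projection to $G_\ab$ and $\nu$ for the symmetrization of $\mu_\ab$, and set
\[
m:=|\supp\nu|,\qquad \mu_*:=\min_{a\in\supp\nu}\nu(a).
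\]
By \cite[Theorem~2.6]{HHS}, cutoff is equivalent to the product condition $\trel\ll\tmix$ whenever
\begin{equation}\tag{DC}\label{DC}
m\le\frac{\log|G_\ab|}{5\max\{L,\log\log|G|\}+\log(1/(m\mu_*))}.
\end{equation}
Conjecture~1 of \cite{HHS} asserts that, for bounded $L$, it is enough to assume $1/\mu_*\lesssim\log|G_\ab|$. Blachar, Hermon and Salez \cite{BHS} recently settled the Abelian case.

For non-Abelian groups the answer depends on one more parameter. Let
\[
R:=\max_{2\le j\le L}\operatorname{rank}(G_j/G_{j+1}),\qquad M:=\max\{L,\log R\},
\]
where the rank of a group is its least number of generators, and $R:=1$ if $L=1$. Our condition is
\begin{equation}\tag{RC}\label{RC}
m\le\frac{\log|G_\ab|}{\frac92M+K+\log(1/(m\mu_*))},
\end{equation}
where $K$ is a large absolute constant. Since $R\le\log_2|G|$, condition \eqref{DC} implies \eqref{RC} for every fixed $K$ once $|G|$ is large. On the other hand, $R\le r^L$ if $G$ has rank $r$. For bounded rank and step, \eqref{RC} therefore allows $m$ to be a constant multiple of $\log|G_\ab|$.

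\medskip\noindent\textbf{Reduction to the Abelianization.}
Measure time in units of $1/\mu_*$, and suppose that the projected walk mixes at time $T\ge1$. Theorem~\ref{thm:reduction} says that, for any $\beta>1/2$, the walk on $G$ is nearly invariant under $G_2$ by time $O_\beta(25^LR\,T^\beta)$. No degree condition is assumed, and the exponent $1/2$ cannot be lowered. The corresponding bounds in \cite{HHS} contain powers of $m$ and a factor $\log|G|$, which account for the term $\log\log|G|$ in \eqref{DC}.

\medskip\noindent\textbf{Optimality of \eqref{RC}.}
Each of the two terms in $M$ is needed. For each of them, we construct walks that violate \eqref{RC} by a constant factor, satisfy the product condition and have no cutoff. In step $2$ this happens with $m\asymp\log|G_\ab|/\log R$. We also disprove the conjecture for simple random walks of degree at most $\ep\log|G_\ab|$, for any fixed $\ep>0$.

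One case of the conjecture is left open: $L$ and $R$ are bounded and $1/\mu_*$ is a \emph{large} constant multiple of $\log|G_\ab|$. There we prove only that the mixing times on $G$ and $G_\ab$ have the same order.

\section{Statements of our results}

\subsection{Definitions and notation}
Let $(X_t)_{t\ge0}$ be the rate-$1$ continuous-time walk driven by $\mu$ and started at $\id$, and let $\mu_t$ be the law of $X_t$. We write $\pi_H$ for the uniform measure on $H$, and
\[
d_\mu(t):=\|\mu_t-\pi_G\|_\TV,\qquad \tmix(\mu,\ep):=\inf\{t\ge0:d_\mu(t)\le\ep\},\qquad \tmix(\mu):=\tmix(\mu,1/4).
\]
The relaxation time $\trel(\mu)$ is the inverse spectral gap of the symmetrized walk. The same notation applies to $\mu_\ab$, and we abbreviate
\[
t_0:=\tmix(\mu_\ab),\qquad \gamma:=1/\trel(\mu_\ab).
\]
A sequence of walks has \emph{cutoff} if $\tmix(\mu,\ep)/\tmix(\mu)\to1$ for every $\ep\in(0,1)$. It satisfies the \emph{product condition} if $\trel(\mu)\ll\tmix(\mu)$. The index of the sequence is omitted.

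\subsection{Main results}
We begin with the estimate on which the positive results rest.

\begin{thm}[Reduction without a degree condition]\label{thm:reduction}
For every $\beta\in(1/2,1)$ there is a constant $C\ge1$, depending only on $\beta$, with the following property. Put
\[
\sigma:=C\,25^L\,\frac{(1+\mu_*t_0)^\beta}{\mu_*},\qquad \sigma':=C\,25^L\,\trel(\mu_\ab).
\]
Then, for all $t\ge R\sigma$,
\[
0\le d_\mu(t)-d_{\mu_\ab}(t)\le\|\mu_t-\mu_t*\pi_{G_2}\|_\TV\le\exp\Bigl(-\frac t\sigma-\frac t{\sigma'}\Bigr).
\]
\end{thm}

\begin{thm}[Comparison of mixing profiles]\label{thm:profile}
For every $\delta\in(0,1)$ there is $K(\delta)$ such that, if \eqref{RC} holds with $K=K(\delta)$, then
\[
\tmix(\mu_\ab,\ep)\le\tmix(\mu,\ep)\le\tmix(\mu_\ab,\ep-\delta)\qquad\text{for all }\ep\in(\delta,1).
\]
\end{thm}

\begin{thm}[Cutoff and the product condition]\label{thm:cutoff}
There is an absolute constant $K$ such that, for every sequence of walks satisfying \eqref{RC}, the following are equivalent:
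\begin{enumerate}[label=(\roman*)]
\item the walk on $G$ has cutoff;
\item the projected walk on $G_\ab$ has cutoff;
\item $\trel(\mu_\ab)\ll\tmix(\mu_\ab)$;
\item $\trel(\mu_\ab)\ll\tmix(\mu)$;
\item $\trel(\mu)\ll\tmix(\mu)$.
\end{enumerate}
When they hold, $\tmix(\mu)/\tmix(\mu_\ab)\to1$.
\end{thm}

Theorem~\ref{thm:cutoff} contains \cite[Theorem~2.6]{HHS}, and Theorem~\ref{thm:profile} contains the total variation part of \cite[Theorem~2.3]{HHS}.

Since $x:=m\mu_*\le1$ and $x\log(1/x)\le1-x$, condition \eqref{RC} holds as soon as $1/\mu_*\le\log|G_\ab|/(\frac92M+K)$. This gives the following case of the conjecture.

\begin{corollary}\label{cor:rank}
There is an absolute constant $c>0$ such that cutoff is equivalent to the product condition along every sequence of walks with
\[
\frac1{\mu_*}\le\frac{c\log|G_\ab|}{L\log(r+1)},
\]
where $r$ is the rank of $G$.
\end{corollary}

\begin{remark}\label{rmk:usage}
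The proofs use \eqref{RC} only through its consequence
\begin{equation}\label{eq:usage}
\mu_*t_0\ge e^{9M+K}.
\end{equation}
Thus, for bounded $L$ and $R$, it suffices that each projected generator is used a large constant number of times before the projected walk mixes.
\end{remark}

In the next statement, $D_{2^{L+1}}$ is the dihedral group of order $2^{L+1}$, and $p$ tends to infinity through the primes.

\begin{thm}[Counterexamples]\label{thm:counter}
Each of the following exists and gives a sequence of symmetric walks that satisfies the product condition and has no cutoff.
\begin{enumerate}[label=(\roman*)]
\item For fixed $\ep\in(0,1)$ and any $n$ with $1\ll n\le(\log p)^{1/3}$: a simple random walk on $G=D_8^n\times\ZZ_p$ whose generating set $S$ maps injectively to $G_\ab$ and satisfies $|S|\le\ep\log|G_\ab|$.
\item For any $n$ with $1\ll n\le(\log p)^{1/2}$: a walk on a group of step $2$ with $R=\binom n2$, such that $\mu_\ab$ is uniform on its support and $m\sim32\log|G_\ab|/\log R$.
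\item For any $L$ with $1\ll L\le(\log p)^{1/3}$: a walk on a group of step $L$ with $R=L$, such that $\mu_\ab$ is uniform on its support and $m\sim4\log|G_\ab|/L$.
\end{enumerate}
In \textup{(ii)} and \textup{(iii)}, $\log|G_\ab|\sim\log p$.
\end{thm}

Each of (i) and (ii) disproves \cite[Conjecture~1]{HHS}. Parts (ii) and (iii) violate \eqref{RC} by the factors $144+o(1)$ and $18+o(1)$.

\subsection{Organization of the paper}
Section~\ref{sec:discussion} discusses the results and their relation to earlier work. Section~\ref{sec:abelian} bounds return probabilities on Abelian groups. Section~\ref{sec:reduction} uses this bound to prove Theorems~\ref{thm:reduction} and~\ref{thm:profile}. Theorem~\ref{thm:cutoff} is proved in Section~\ref{sec:cutoff}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

\section{Discussion of results and related work}\label{sec:discussion}

\subsection{Sharpness and limitations}
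Theorem~\ref{thm:reduction} fails for $\beta<1/2$. For the standard walk on the Heisenberg group modulo $p$ we have $\mu_*=1/4$ and $t_0\asymp p^2$. At times $t\ll p$ the central coordinate is $o(p)$ with high probability, so $\mu_t$ is far from $\mu_t*\pi_{G_2}$.

In \cite[Example~3.2]{HHS}, condition \eqref{DC} is shown to be sharp for the equivalence of (i) and (iii) in Theorem~\ref{thm:cutoff}. That example has $L\asymp\log\log|G|$, and the walk on $G$ fails the product condition. Theorem~\ref{thm:counter} concerns the product condition on $G$ itself. With $n=\lfloor\sqrt{\log p}\rfloor$, part (ii) shows that the criterion can fail in step $2$ at a constant multiple of the threshold in \eqref{DC}.

Under \eqref{DC}, \cite{HHS} also proves that $\trel(\mu)=\trel(\mu_\ab)$ and compares $\ell^p$ and separation mixing times. We do not extend these statements, and the first is false under \eqref{RC}. To see this, take $D_8\times\ZZ_p$, generated by two reflections and by the elements of Lemma~\ref{lem:cyclic} with $k$ a small multiple of $\log p$. The two relaxation times are then those of $D_8$ and of $\ZZ_2^2$, which differ.

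If $L$ and $R$ are bounded and $1/\mu_*\lesssim\log|G_\ab|$, then $t_0\gtrsim1/\mu_*$ by \cite[Section~2]{BHS}, so Theorem~\ref{thm:reduction} gives $\tmix(\mu)\asymp t_0$. We do not know whether the product condition implies cutoff throughout this range. Nor do we know whether it does so for simple random walks of bounded step and unbounded rank with $|S|\ll\log|G_\ab|$.

\subsection{Related work}
Diaconis and Saloff-Coste \cite{DSC} ruled out cutoff when both the degree and the step are bounded. The first reduction to the Abelianization for arbitrary generators is due to Hermon and Huang \cite{HH}, and \cite{HHS} sharpened it to \eqref{DC}. Both compare Dirichlet forms along commutator paths. Huang \cite{Huang} obtained a reduction for conjugacy-invariant walks. For random generators, cutoff is known on nilpotent groups of bounded rank and step \cite{HH}, and on all finite groups when the degree is at least a large multiple of $\log|G|$ and at most $|G|^{o(1)}$ \cite{Zhu}.

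Our proofs borrow several ideas. Section~\ref{sec:abelian} uses the inequality of Regev and Stephens-Davidowitz \cite{RS}, which Price \cite{Price} transferred to Abelian Cayley graphs, and the projection argument behind Stam's inequality \cite{Stam}. In Section~\ref{sec:reduction} we rearrange the increments of the walk and apply Cauchy--Schwarz repeatedly. This method goes back to Diaconis and Hough \cite{DH}, and was developed by Hough \cite{Hough} and by B\'enard and Breuillard \cite{BB} for local limit theorems. Our version is operator-valued and uniform in the number of generators. The Abelian cutoff criterion used in Section~\ref{sec:cutoff} is that of \cite{BHS}. Destroying cutoff by a rare jump is an idea of Pak \cite[Chapter~18]{LP}, also used in \cite{BHS}.

\section{Return probabilities on Abelian groups}\label{sec:abelian}

Write $A:=G_\ab$ additively, and let $W_t$ be the walk on $A$ driven by $\nu$. For a character $\xi$ of $A$, put
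\[
\cE(\xi):=\sum_a\nu(a)\bigl(1-\Re\,\xi(a)\bigr).
\]
Then $\E\,\xi(W_t)=e^{-t\cE(\xi)}$ and $\gamma=\min_{\xi\ne1}\cE(\xi)$. For a quotient $B$ of $A$, set
\[
Z_B(t):=\sum_{\xi\in\widehat B}e^{-t\cE(\xi)}.
\]
By Fourier inversion, the image of $W_t$ in $B$ takes each value with probability at most $Z_B(t)/|B|$, with equality at $0$. The aim of this section is to show that $Z_B$ is small well before the mixing time.

\begin{prop}\label{prop:flat}
Let $0<\beta<1$ and $\theta>1-\beta$. There is $T_0=T_0(\beta,\theta)$ such that, if $T\ge\max\{T_0,\mu_*t_0\}$, then
\[
Z_B(T^\beta/\mu_*)\le|B|^\theta\qquad\text{for every quotient $B$ of $A$.}
\]
\end{prop}

For the rest of the section, fix $B$ with $|B|\ge2$ and denote the projections of $\nu$ and $W_t$ to $B$ by the same letters. The nonzero values of $\nu$ are still at least $\mu_*$. Let $q_t$ be the law of $W_t$, which is even and strictly positive for $t>0$, and let $f_t:=q_t/q_t(0)\le1$.

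The next lemma is due to \cite{RS,Price}. We include a short proof by the duplication method of Ginibre \cite{Ginibre}.

\begin{lemma}\label{lem:RS}
For all $x,y\in B$, we have $f_t(x+y)f_t(x-y)\ge f_t(x)^2f_t(y)^2$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_k$ be the points of $\supp\nu$, and regard $q_t$ as a function on $\ZZ^k$ through $z\mapsto\sum z_ja_j$. Identify $\widehat B$ with a finite subgroup $\Xi$ of $(\mathbb R/2\pi\ZZ)^k$. Then $q_t(z)$ is a constant multiple of $\sum_{\xi\in\Xi}e^{i\xi\cdot z}\exp(t\sum_j\nu(a_j)\cos\xi_j)$.

The map $(\alpha,\alpha')\mapsto(\alpha-\alpha',\alpha+\alpha')$ is a surjective homomorphism from the finite group $\{(\alpha,\alpha'):2\alpha,2\alpha',\alpha-\alpha'\in\Xi\}$ onto $\Xi^2$. Hence $q_t(x)q_t(y)=Q(x+y,x-y)$, where, for some $c>0$,
\[
Q(z,z'):=c\sum_{2\alpha,2\alpha'\in\Xi}e^{i\alpha\cdot z-i\alpha'\cdot z'}\,\mathbf 1\{\alpha-\alpha'\in\Xi\}\exp\Bigl(2t\sum_j\nu(a_j)\cos\alpha_j\cos\alpha'_j\Bigr).
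\]
The indicator and the last exponential are positive semidefinite kernels in $(\alpha,\alpha')$. So is their product, and therefore so is $Q$. Since $Q(z,z)=q_t(z)q_t(0)$, the claim is the Cauchy--Schwarz inequality for $Q$.
\end{proof}

Define
\[
\Phi(t):=\log Z_B(t),\qquad E(t):=\sum_xq_t(x)\log\bigl(|B|q_t(x)\bigr),\qquad g(t):=-t\Phi'(t).
\]
Both $\Phi$ and $E$ are non-increasing, with values in $[0,\log|B|]$. The heat equation at $0$ gives
\[
g(t)=t\sum_a\nu(a)\bigl(1-f_t(a)\bigr).
\]
Put $\underline f_t:=\min_{a\in\supp\nu}f_t(a)$.

\begin{lemma}\label{lem:three}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item $\underline f_t\to1$ as $\mu_*t\to\infty$, uniformly in $B$ and $\nu$.
\item $E(t)\le\Phi(t)\le E(t)+g(t)/\underline f_t$.
\item For $u\ge t$, $\displaystyle -uE'(u)\le\frac{u/t}{\lfloor u/t\rfloor}\cdot\frac{g(t)}{\underline f_t^{\,2}}$.
\end{enumerate}
\end{lemma}

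\begin{proof}
(i) Let $h_s$ be the law of the rate-$1$ simple random walk on $\ZZ$ at time $s$. Apply Lemma~\ref{lem:RS} to long cycles, pass to the limit and use the AM--GM inequality. This gives
\[
h_s(i+1)+h_s(i-1)\ge2\,\frac{h_s(1)}{h_s(0)}\,h_s(i)\qquad(i\in\ZZ).
\]
For $a\in\supp\nu$, write $W_t=Sa+Y$, where $S$ is independent of $Y$ and has law $h_s$ with $s=t\nu(\{a,-a\})\ge\mu_*t$. Multiplying the display by $\Prob(Y=-ia)$ and summing over $i$ yields $f_t(a)\ge h_s(1)/h_s(0)$. This ratio tends to $1$ as $s\to\infty$, by the local limit theorem.

(ii) We have $\Phi(t)-E(t)=-\E\log f_t(W_t)\ge0$. By Lemma~\ref{lem:RS} and the symmetry of $\nu$, the generator of the walk applied to $\log f_t$ is at least $\sum_a\nu(a)\log f_t(a)$ at every point. Since $\log f_t(0)=0$,
\[
-\E\log f_t(W_t)\le-t\sum_a\nu(a)\log f_t(a)\le g(t)/\underline f_t.
\]

(iii) Put $\chi_a(t):=\sum_xq_t(x+a)^2/q_t(x)-1$. As $q_t$ is even, $\chi_a=\chi_{-a}$. Lemma~\ref{lem:RS} gives
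\begin{equation}\label{eq:chi}
\chi_a(t)=\sum_x\frac{q_t(x)^2}{q_t(x-a)}-1\le f_t(a)^{-2}-1\le\frac{2(1-f_t(a))}{f_t(a)^2}.
\end{equation}
Next, write $W_u$ as a sum of $n:=\lfloor u/t\rfloor$ independent copies $Y_1,\dots,Y_n$ of $W_t$ and an independent remainder. For each $i$,
\[
\frac{q_u(W_u+a)}{q_u(W_u)}=\E\Bigl[\frac{q_t(Y_i+a)}{q_t(Y_i)}\Bigm|W_u\Bigr].
\]
Averaging over $i$ and taking variances gives $\chi_a(u)\le\chi_a(t)/n$. Finally, $(v-w)\log(v/w)\le\frac12(v-w)^2(1/v+1/w)$ for $v,w>0$, so
\[
-E'(u)=\frac12\sum_a\nu(a)\sum_x\bigl(q_u(x)-q_u(x+a)\bigr)\log\frac{q_u(x)}{q_u(x+a)}\le\frac12\sum_a\nu(a)\chi_a(u).
\]
Combining the last two bounds with \eqref{eq:chi} proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Measure time in units of $1/\mu_*$, so that $t_0\le T$. Put
\[
\ell:=\log|B|,\qquad\kappa:=\log T,\qquad s:=T^\beta/\kappa,\qquad x:=E(s)/\ell\in[0,1].
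\]
All $o(1)$ terms below refer to $T\to\infty$ and are uniform in $B$ and $\mu$.

The law $q_{2t}$ is the convolution of the projected law of $X_t$ with its reflection. Hence $\|q_{2t_0}-\pi_B\|_\TV\le1/4$, and by submultiplicativity $\|q_{\kappa T}-\pi_B\|_\TV=o(1)$. Fano's inequality bounds the entropy deficit of a law at distance $d\le1/2$ from $\pi_B$ by $d\ell-d\log d-(1-d)\log(1-d)$. Since $\ell\ge\log2$, we get $E(\kappa T)=o(\ell)$.

We have $\int_\kappa^{s/\kappa}g(t)\,dt/t=\Phi(\kappa)-\Phi(s/\kappa)\le\ell-E(s)$. So there is $t\in[\kappa,s/\kappa]$ with
\[
g(t)\le(1+o(1))\frac{(1-x)\ell}{\beta\log T}.
\]
By Lemma~\ref{lem:three}(i) and (iii), $-uE'(u)\le(1+o(1))g(t)$ for all $u\ge s$. Integrating against $du/u$ from $s$ to $\kappa T$ gives
\[
x\le o(1)+(1+o(1))(1-x)\frac{1-\beta}{\beta}.
\]
Thus $x\le1-\beta+o(1)$.

Finally, $\int_s^{\kappa s}g(u)\,du/u\le\ell$, so $g(u)\le\ell/\log\kappa$ for some $u\in[s,\kappa s]$. By Lemma~\ref{lem:three}(i) and (ii),
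\[
\Phi(T^\beta)\le\Phi(u)\le E(s)+o(\ell)\le(1-\beta+o(1))\ell.\qedhere
\]
\end{proof}

\section{Reduction to the Abelianization---Proofs of Theorems \ref{thm:reduction} and \ref{thm:profile}}\label{sec:reduction}

Both theorems are trivial when $L=1$, so assume $L\ge2$. We again write $W_t$ for the walk on $A$.

\subsection{Preliminaries}
Let $\Lambda_j$ be the group of characters of $G_j$ that are trivial on $G_{j+1}$. We use the convention $[x,y]=x^{-1}y^{-1}xy$ and two standard facts. First, $[G_i,G_j]\subseteq G_{i+j}$. Second, the commutator induces a bi-additive map $G_{j-1}/G_j\times A\to G_j/G_{j+1}$ whose image generates $G_j/G_{j+1}$.

For $j\ge2$ and $\lambda\in\Lambda_j$, the formula $\lambda_y:=\lambda([\,\cdot\,,y])$ therefore defines a homomorphism $y\mapsto\lambda_y$ from $A$ to $\Lambda_{j-1}$. The characters $y\mapsto\lambda_y(n)$, for $n\in G_{j-1}$, form a subgroup of $\widehat A$ of exponent $\ord\lambda$. Consequently,
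\begin{equation}\label{eq:xi}
\text{for some $n\in G_{j-1}$, the character $\xi(y):=\lambda_y(n)$ of $A$ has order $\ord\lambda$.}
\end{equation}

A \emph{$\lambda$-representation} is a finite-dimensional unitary representation $\rho$ of $G$ with $\rho(z)=\lambda(z)I$ for all $z\in G_j$. The \emph{count vector} $N_t=(N_t(a))_{a\in A}$ records how many steps up to time $t$ project to each $a$. It determines the coset $X_tG_2$. Define
\[
\eta_\lambda(t):=\sup_{\rho,v}\ \E\,\bigl\|\E[\rho(X_t)v\mid N_t]\bigr\|^2\le1,
\]
where $\rho$ ranges over $\lambda$-representations and $v$ over unit vectors. By Jensen's inequality, conditioning on more information than $N_t$ can only increase the expectation. Conditioning separately on the count vectors of two consecutive time intervals gives
\begin{equation}\label{eq:submult}
\eta_\lambda(s+t)\le\eta_\lambda(s)\,\eta_\lambda(t).
\end{equation}

\subsection{Differencing}
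The next lemma lowers the level $j$ by one.

\begin{lemma}\label{lem:diff}
Let $\lambda\in\Lambda_j$ and $t,\tau>0$, and write $W:=W_\tau$.
\begin{enumerate}[label=(\roman*)]
\item If $j=2$, then $\eta_\lambda(4\tau)^2\le\E\,e^{-\tau\cE(\lambda_W)}$.
\item If $j\ge3$, then $\eta_\lambda(t+2\tau)^2\le\max_{\psi\in\Lambda_{j-1}}\E\,\eta_{\psi\lambda_W}(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with an observation used in both parts. Let $Y,Y'$ be the increments of the walk over two disjoint intervals of length $\tau$. Let $(\tilde Y,\tilde Y')$ be a conditionally independent copy of $(Y,Y')$ given the sum of their two count vectors. Then, computing differences in $A$,
\begin{equation}\label{eq:resample}
\text{each of $Y-\tilde Y$ and $Y'-\tilde Y'$ has the law of $W$.}
\end{equation}
Indeed, the number of steps with image $a$ is Poisson with mean $2\tau\mu_\ab(a)$. In each copy, such a step is assigned to one of the two intervals by a fair coin. It therefore contributes $a$ or $-a$ to the difference, each with probability $1/4$, and $0$ otherwise.

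Fix a $\lambda$-representation $\rho$ and a unit vector $v$.

(i) Write $X_{4\tau}=Y_1Y_2Y_3Y_4$, with increments of length $\tau$ and count vectors $N^1,\dots,N^4$. Let $\cF:=\sigma(N^1+N^3,N^2+N^4)$. Given $\cF$, the pairs $P=(Y_1,Y_3)$ and $Q=(Y_2,Y_4)$ are independent. Subscripts on $\E$ will denote averages under these conditional laws. With $\omega(x,y):=\lambda([x,y])$, we have
\[
\rho(X_{4\tau})=\omega(Y_2,Y_3)\,\rho(Y_1Y_3)\,\rho(Y_2Y_4).
\]
Hence $V:=\E[\rho(X_{4\tau})v\mid\cF]$ satisfies
\[
\|V\|^2\le\E_P\bigl\|\E_Q\,\omega(Y_2,Y_3)\rho(Y_2Y_4)v\bigr\|^2\le\E_{Q,\tilde Q}\bigl|\E_P\,\omega(Y_2-\tilde Y_2,Y_3)\bigr|.
\]
By Cauchy--Schwarz, $\|V\|^4\le\E_{Q,\tilde Q,P,\tilde P}\,\omega(Y_2-\tilde Y_2,Y_3-\tilde Y_3)$. Now take expectations and use \eqref{eq:resample}. With $W'$ an independent copy of $W$, we obtain
\[
(\E\|V\|^2)^2\le\E\,\omega(W',W)=\E\,e^{-\tau\cE(\lambda_W)}.
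\]

(ii) Write $X_{t+2\tau}=YUY'$, with increments of lengths $\tau,t,\tau$. Let $\cF:=\sigma(N^Y+N^{Y'},N^U)$ and $V:=\E[\rho(YUY')v\mid\cF]$. Choose an $\cF$-measurable unit vector $w$ with $\langle V,w\rangle=\|V\|$. Then
\[
\|V\|^2\le\E_U\bigl|\E_{Y,Y'}\langle\rho(U)\rho(Y')v,\rho(Y)^*w\rangle\bigr|^2.
\]
Expand the square using a copy $(\tilde Y,\tilde Y')$, and put
\[
\varrho:=\rho\otimes\bar\rho,\qquad\zeta:=\rho(Y')v\otimes\overline{\rho(\tilde Y')v}.
\]
The right side becomes the average, over the two copies, of the inner product of $\E[\varrho(U)\mid N^U]\zeta$ with a unit vector. Therefore
\begin{equation}\label{eq:tensor}
(\E\|V\|^2)^2\le\E\,\bigl\|\E[\varrho(U)\mid N^U]\,\zeta\bigr\|^2,
\end{equation}
where $\zeta$ is independent of $N^U$.

The representation $\varrho$ is trivial on $G_j$, and $G_{j-1}/G_j$ is central in $G/G_j$. So $\varrho$ is an orthogonal sum of $\lambda'$-representations, for $\lambda'\in\Lambda_{j-1}$. If $\zeta_{\lambda'}$ are the corresponding components of $\zeta$, then the right side of \eqref{eq:tensor} is at most $\E\sum_{\lambda'}\|\zeta_{\lambda'}\|^2\eta_{\lambda'}(t)$.

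It remains to identify these components. Since $j\ge3$, we have $[G_{j-1},G_{j-1}]\subseteq G_{j+1}$, so the operators $\rho(n)$, $n\in G_{j-1}$, commute. Decompose $v=\sum_\chi v_\chi$ into their joint eigenvectors, where each $\chi$ is a character of $G_{j-1}$ extending $\lambda$. The identity $ny=yn[n,y]$ shows that $\rho(y)v_\chi$ is a joint eigenvector with character $\chi\lambda_y$. Thus the mutually orthogonal vectors $\rho(Y')v_\chi\otimes\overline{\rho(\tilde Y')v_{\chi'}}$ have characters $\chi\bar\chi'\lambda_{Y'-\tilde Y'}$, and $\chi\bar\chi'\in\Lambda_{j-1}$. By \eqref{eq:resample},
\[
\E\sum_{\lambda'}\|\zeta_{\lambda'}\|^2\eta_{\lambda'}(t)=\sum_{\chi,\chi'}\|v_\chi\|^2\|v_{\chi'}\|^2\;\E\,\eta_{\chi\bar\chi'\lambda_W}(t).
\]
The weights sum to $1$, which proves (ii).
\end{proof}

\begin{prop}\label{prop:eta}
Suppose that $\theta\in(0,1/2)$ and $Z_B(\tau)\le|B|^\theta$ for every quotient $B$ of $A$. Put $c_j:=48\lceil1/(1-2\theta)\rceil\,25^{j-2}$. Then, for $2\le j\le L$ and every nontrivial $\lambda\in\Lambda_j$,
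\[
\eta_\lambda(c_j\tau)\le(\ord\lambda)^{-4}\qquad\text{and}\qquad\eta_\lambda(c_j/\gamma)\le e^{-1}.
\]
\end{prop}

\begin{proof}
Let $d:=\ord\lambda\ge2$, and take $n$ and $\xi$ from \eqref{eq:xi}. We prove both bounds by induction on $j$.

Consider the first bound for $j=2$. Let $B$ be the quotient of $A$ by the kernel of $y\mapsto\lambda_y$. By antisymmetry of the commutator, the $\lambda_y$ with $y\in B$ are distinct characters of $B$. Also $|B|\ge d$, because $\xi$ is a character of $B$. Lemma~\ref{lem:diff}(i) gives
\[
\eta_\lambda(4\tau)^2\le\frac{Z_B(\tau)}{|B|}\sum_{y\in B}e^{-\tau\cE(\lambda_y)}\le\frac{Z_B(\tau)^2}{|B|}\le d^{-(1-2\theta)},
\]
and \eqref{eq:submult} gives the claim.

Now let $j\ge3$. The hypothesis for $B=A/\ker\xi$ shows that $\xi(W_\tau)$ takes each value with probability at most $d^{-1/2}$. For $\psi\in\Lambda_{j-1}$, the order of $\psi\lambda_{W_\tau}$ is at least that of the root of unity $\psi(n)\xi(W_\tau)$. There are $\varphi(i)$ roots of unity of order $i$. By Lemma~\ref{lem:diff}(ii) and the induction hypothesis, whose conclusion also holds for the trivial character,
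\[
\eta_\lambda\bigl((c_{j-1}+2)\tau\bigr)^2\le d^{-1/2}\sum_{i\ge1}\frac{\varphi(i)}{i^4}\le d^{-1/3}.
\]
Here we used that the sum equals $\zeta(3)/\zeta(4)<1.111<2^{1/6}$. Since $24(c_{j-1}+2)\le c_j$, the first bound follows from \eqref{eq:submult}.

For the second bound, apply Lemma~\ref{lem:diff} with $\tau=1/\gamma$. Since $|\E\,\xi(W)|\le e^{-1}$, the variable $\xi(W)$ takes each value with probability at most $(1+e^{-1})/2$. So, for every $\psi\in\Lambda_{j-1}$, the character $\psi\lambda_W$ is nontrivial with probability at least $(1-e^{-1})/2$. The right side of (i), and by induction that of (ii) with $t=c_{j-1}/\gamma$, is then at most
\[
1-\tfrac12(1-e^{-1})^2\le e^{-1/5}.
\]
As $40\le c_2$ and $10(c_{j-1}+2)\le c_j$, the claim again follows from \eqref{eq:submult}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reduction}}
The first two inequalities follow from projection, the triangle inequality and the identity $\|\mu_t*\pi_{G_2}-\pi_G\|_\TV=d_{\mu_\ab}(t)$. We prove the third.

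Fix $\theta\in(1-\beta,1/2)$ and put $\tau:=\max\{T_0,\mu_*t_0\}^\beta/\mu_*$. By Proposition~\ref{prop:flat}, the hypothesis of Proposition~\ref{prop:eta} holds. Take integers $n\ge R$ and $n'\ge0$, and set
\[
s_j:=2^{L-j}c_j\,(n\tau+n'/\gamma),\qquad s:=\sum_{j=2}^Ls_j\le c_2\,25^L(n\tau+n'/\gamma).
\]
The group $\Lambda_j$ has at most $d^R$ elements of order $d$, and $\sum_{d\ge2}d^{-3}\le e^{-1}$. So Proposition~\ref{prop:eta} and \eqref{eq:submult} give
\begin{equation}\label{eq:sum}
\Sigma_j:=\sum_{\lambda\in\Lambda_j\setminus\{1\}}\eta_\lambda(s_j)\le\sum_{d\ge2}d^R\bigl(d^{-4n}e^{-n'}\bigr)^{2^{L-j}}\le e^{-(n+n')2^{L-j}}.
\end{equation}

Write $X_s=X^{(L)}\cdots X^{(2)}$, where $X^{(j)}$ is an increment of length $s_j$. Let $P_j$ be the conditional law of $X^{(j)}$ given its count vector. Define
\[
F_1:=\pi_{G_2},\qquad F_j:=P_j*\cdots*P_2*\pi_{G_{j+1}},\qquad Q_j:=|G_2|\,\E\|F_j\|^2,
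\]
where the norm is the $\ell^2$ norm for counting measure. Each $F_j$ is a probability measure supported on a single coset of $G_2$, and $Q_1=1$. We claim that
\begin{equation}\label{eq:layer}
Q_j\le(1+\Sigma_j)\,Q_{j-1}.
\end{equation}

Let $H:=P_{j-1}*\cdots*P_2*\pi_{G_{j+1}}$, so that $F_j=P_j*H$ and $F_{j-1}=\pi_{G_j}*H$. The left regular representation $\rho$ on functions constant on cosets of $G_{j+1}$ is an orthogonal sum of $\lambda$-representations, for $\lambda\in\Lambda_j$. The components of $H$ are
\[
H_\lambda(x)=\frac1{|G_j|}\sum_{z\in G_j}\overline{\lambda(z)}H(z^{-1}x),
\]
and they satisfy $|H_\lambda|\le F_{j-1}$ pointwise because $H\ge0$. Moreover, $P_j*H_\lambda$ is the conditional expectation of $\rho(X^{(j)})H_\lambda$ given all the count vectors, and $H$ is independent of the increment $X^{(j)}$ and its count vector. Hence
\[
\E\|F_j\|^2=\sum_\lambda\E\|P_j*H_\lambda\|^2\le\sum_\lambda\eta_\lambda(s_j)\,\E\|F_{j-1}\|^2,
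\]
which proves \eqref{eq:layer}.

By \eqref{eq:sum} and \eqref{eq:layer}, $Q_L\le\exp(2e^{-n-n'})\le1+4e^{-n-n'}$. We have $\E F_L=\mu_s$, and $F_L*\pi_{G_2}$ is uniform on the coset that supports $F_L$. Convexity and Cauchy--Schwarz give
\begin{equation}\label{eq:final}
\|\mu_s-\mu_s*\pi_{G_2}\|_\TV\le\tfrac12\sqrt{Q_L-1}\le e^{-(n+n')/2}.
\end{equation}
The left side is non-increasing in $s$.

Choose $C$ so that $\sigma\ge12c_2\,25^L\tau$ and $\sigma'\ge12c_2\,25^L/\gamma$. Given $t\ge R\sigma$, take $n=\lfloor6t/\sigma\rfloor$ and $n'=\lfloor6t/\sigma'\rfloor$. Then $n\ge R$, $s\le t$ and $n+n'\ge2(t/\sigma+t/\sigma')$, so \eqref{eq:final} completes the proof.\qed

\medskip
We record a consequence for relaxation times. Apply the theorem to the symmetrization of $\mu$. This leaves $\sigma'$ unchanged and at most doubles $\sigma$, because $\tmix(\nu)\le2t_0$. For a reversible chain, the exponential decay rate of the total variation distance is the spectral gap. Letting $t\to\infty$, we obtain
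\begin{equation}\label{eq:trel}
\trel(\mu_\ab)\le\trel(\mu)\le\max\bigl\{\trel(\mu_\ab),\ \min\{2\sigma,\sigma'\}\bigr\}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:profile}}
We first derive the consequences of \eqref{RC}. By \cite[Theorem~2.10(i) and Lemma~4.7]{HHS}, if $m\le\log|A|$ then $t_0\ge c_0m|A|^{2/m}$, where $c_0>0$ is an absolute constant. Under \eqref{RC}, this gives
\[
\mu_*t_0\ge\frac{c_0e^{9M+2K}}{m\mu_*}\ge e^{9M+K}
\]
for large $K$, which is \eqref{eq:usage}. From now on, fix $\beta=0.52$. Since $25^LR\le e^{4.22M}$, we obtain
\begin{equation}\label{eq:sigma}
\frac{R\sigma}{t_0}\le2Ce^{4.22M}(\mu_*t_0)^{-0.48}\le e^{-M/10-K/3}
\end{equation}
for all $K$ larger than an absolute constant.

Next we claim that, for a constant $C_\delta$ depending only on $\delta$,
\begin{equation}\label{eq:threshold}
t_0\le C_\delta\,(t+1/\mu_*),\qquad\text{where }t:=\tmix(\mu_\ab,1-\delta).
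\end{equation}
The projected law at time $t$ can be written as $\delta\alpha+(1-\delta)\alpha'$, where $\alpha,\alpha'$ are probability measures and $\alpha\le\pi_A/\delta$. Its Fourier coefficients have modulus $e^{-t\cE(\xi)}$, so $t\cE(\xi)\le\delta/2$ forces $|\hat\alpha(\xi)|\ge1/2$. By Parseval's identity, at most $J:=\lceil4/\delta\rceil$ characters have this property.

Take $\xi\neq1$ with $\cE(\xi)=\gamma$, and note that $\cE(\xi^i)\le i^2\gamma$. If $tJ^2\gamma\le\delta/2$, then $\xi^0,\dots,\xi^J$ are not all distinct. In that case $\xi$ has order at most $J$, and $\gamma\ge8\mu_*/J^2$. In either case, $1/\gamma\lesssim_\delta t+1/\mu_*$. Expanding the $i$-th convolution power of $\delta\alpha+(1-\delta)\alpha'$ gives
\[
d_{\mu_\ab}(it+u)\le(1-\delta)^i+\delta^{-1/2}e^{-\gamma u},
\]
and \eqref{eq:threshold} follows.

Finally, let $t':=\tmix(\mu_\ab,\ep-\delta)\ge t$. If $K$ is large in terms of $\delta$, then \eqref{eq:usage} and \eqref{eq:threshold} give $t'\ge t_0/(2C_\delta)$. Increasing $K$ if necessary, \eqref{eq:sigma} then gives $t'/\sigma\ge\max\{R,\log(1/\delta)\}$. Theorem~\ref{thm:reduction} yields $d_\mu(t')\le\ep$, which is the upper bound. The lower bound holds by projection.\qed

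\section{Cutoff---Proof of Theorem \ref{thm:cutoff}}\label{sec:cutoff}

\subsection{The Abelian criterion}
The window estimate of \cite[Theorem~1]{BHS} involves the smallest nonzero value of $\mu_\ab$. For non-symmetric walks this can be much smaller than $\mu_*$. We therefore need the following variant. Its proof is theirs, with each step grouped together with its inverse.

\begin{lemma}\label{lem:BHS}
For every $\ep\in(0,1/2)$,
\[
\tmix(\mu_\ab,\ep)-\tmix(\mu_\ab,1-\ep)\lesssim_\ep\gamma^{-1}+\sqrt{(t_0+1/\mu_*)/\gamma}.
\]
\end{lemma}

\begin{proof}
Let $p_t$ be the law of the projected walk and $\mathrm H(t)$ its Shannon entropy. We use two known results.
\begin{enumerate}[label=(\alph*)]
\item \cite[Lemma~5.4]{Salez}, as stated in \cite[Section~2.1]{BHS}. Suppose that $\Var_{p_t}(\log p_t)\le\Psi(t)\mathrm H'(t)$ for all $t>0$, with $\Psi$ increasing. Then the difference in the lemma is at most $\ep^{-3}\bigl(\gamma^{-1}+\sqrt{\Psi(\tmix(\mu_\ab,\ep))/\gamma}\bigr)$.
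\item \cite[Lemma~1]{BHS}. Consider an irreducible birth--death chain on an interval of $\ZZ$ with stationary law $\varpi$, non-increasing birth rates $b$ and non-decreasing death rates. For any state $x_0$, if $b_\star$ is the smallest nonzero rate of a jump into $x_0$, then
\[
\Var_\varpi f\le\frac4{\varpi(x_0)^2b_\star}\sum_x\varpi(x)b(x)\bigl(f(x+1)-f(x)\bigr)^2.
\]
\end{enumerate}
As in \cite{BHS}, let $\phi(u):=(u-1-\log u)/\log^2u$. This function is increasing and concave, with $\phi(0+)=0$ and $\phi(1)=1/2$. Hence $w(u,v):=u\phi(v/u)$ is superadditive and increasing in $v$.

From each inverse pair in $\supp\nu$, choose an element $a$ with $\mu_\ab(a)\ge\mu_\ab(-a)$, so that $\mu_\ab(a)\ge\mu_*$. Then $p_t$ is the law of $\sum_aS_aa$, where the $S_a$ are independent. Each $S_a$ is the difference of independent Poisson variables with means $t\mu_\ab(a)$ and $t\mu_\ab(-a)$, the second being omitted if $a=-a$. Its law $\varpi$ is log-concave, with variance at most $2t\mu_\ab(a)$.

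Put $u_x:=\varpi(x+1)/\varpi(x)$. Apply (b) with rate $\phi(u_x)$ from $x$ to $x+1$, rate $\phi(u_x)/u_x$ from $x+1$ to $x$, and $x_0$ a mode of $\varpi$. The rates are monotone by log-concavity, and $b_\star\ge1/2$. By Chebyshev's inequality, $\varpi(x_0)^{-2}\lesssim1+t\mu_\ab(a)$. Therefore
\[
\Var_\varpi f\lesssim(t+1/\mu_*)\,\mu_\ab(a)\sum_xw\bigl(\varpi(x),\varpi(x+1)\bigr)\bigl(f(x+1)-f(x)\bigr)^2.
\]
Tensorize this inequality over $a$, and project to $A$ using the superadditivity and monotonicity of $w$. For every $f:A\to\mathbb R$, we obtain
\[
\Var_{p_t}f\lesssim(t+1/\mu_*)\sum_{a,x\in A}\mu_\ab(a)\,w\bigl(p_t(x),p_t(x+a)\bigr)\bigl(f(x+a)-f(x)\bigr)^2.
\]
For $f=\log p_t$ the sum equals $\mathrm H'(t)$. Now apply (a), together with $\tmix(\mu_\ab,\ep)\lesssim_\ep t_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cutoff}}
Take $K\ge6$ large enough for \eqref{eq:usage} and \eqref{eq:sigma} to hold. Theorem~\ref{thm:reduction} gives $d_\mu(t_0)\le3/8$. Since $2d_\mu$ is submultiplicative,
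\[
t_0\le\tmix(\mu)\le3t_0.
\]
So (iii) and (iv) are equivalent.

Testing against a character gives $2d_\mu(t)\ge2d_{\mu_\ab}(t)\ge e^{-\gamma t}$. Hence (i) implies (iv), and (ii) implies (iii). Also (v) implies (iv), by \eqref{eq:trel}.

Now assume (iii). Since $1/\mu_*\le t_0$, Lemma~\ref{lem:BHS} gives (ii). By \eqref{eq:sigma},
\[
\frac{t_0}{\min\{\sigma,\sigma'\}}\ge\max\Bigl\{e^{L/10},\ \frac{\gamma t_0}{C\,25^L}\Bigr\}.
\]
The right side tends to infinity: the second term does so along subsequences with bounded $L$, and the first along subsequences with $L\to\infty$. Thus \eqref{eq:trel} gives (v). Moreover, Theorem~\ref{thm:reduction} shows that $d_\mu(t)-d_{\mu_\ab}(t)\to0$ uniformly over $t\ge t_0$. Together with (ii) and $d_\mu\ge d_{\mu_\ab}$, this proves that the walk on $G$ has cutoff at time $t_0$.\qed

\section{Counterexamples---Proof of Theorem \ref{thm:counter}}\label{sec:counter}

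In this section each generator is applied at rate $1$, instead of the total rate being $1$. This rescales all times by a common factor, so it affects neither cutoff nor the product condition. Every example has the form $G=H\times\ZZ_p$. The cyclic factor makes $|G_\ab|$ large without slowing the walk down.

\begin{lemma}\label{lem:cyclic}
Let $p$ be a large prime, let $2\le k\le\log p$, and put $t_p:=100p^{2/k}$. There are $z_1,\dots,z_k\in\ZZ_p$ such that the $2k$ elements $\pm z_j$ are distinct and nonzero, and such that the walk they generate has spectral gap at least $k/(2t_p)$ and is within $e^{-k/2}$ of uniform at time $t_p$.
\end{lemma}

\begin{proof}
Choose the $z_j$ independently and uniformly. The squared $\ell^2$ distance at time $t_p$ is
\[
\Delta=\sum_{u\ne0}\exp\Bigl(-4t_p\sum_j\bigl(1-\cos(2\pi uz_j/p)\bigr)\Bigr).
\]
Since $1-\cos2\pi x\ge8x^2$ for $|x|\le1/2$, we have
\[
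\E\Delta\le p\bigl(1/p+\sqrt{\pi/(32t_p)}\bigr)^k\le5^{-k}.
\]
So $\Delta\le e^{-k}$ with probability at least $1/2$, and this inequality implies both bounds. The elements $\pm z_j$ are distinct and nonzero with probability $1-O(k^2/p)$.
\end{proof}

\subsection{Simple random walks}
We prove part (i). The idea is that a single use of one special generator removes the slowest mode in all $n$ dihedral coordinates at once.

Put $k:=\lfloor\ep\log p/3\rfloor$ and $t_1:=100e^{7/\ep}$, so that $t_p\le t_1$ for large $p$. Let $a$ be an even integer with $a=\log n/(4t_1)+O(1)$, and let $b:=na$. Realize $D_8$ as the matrix group generated by
\[
s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad y=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
In $H:=D_8^n$, let $s_i,y_i$ be the copies of $s,y$ in the $i$-th coordinate, and put $x:=s_1\cdots s_n$. Let $S$ consist of the elements
\[
(s_i,\pm u)\ \ (1\le u\le a/2),\qquad(y_i,\pm u)\ \ (1\le u\le b/2),\qquad(x,0),\qquad(\id,\pm z_j),
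\]
for $i\le n$ and $j\le k$. These have distinct images in $G_\ab$, and $|S|=2k+n(a+b)+1\le\ep\log p$ for large $p$. On $H$, the walk applies each $s_i$ at rate $a$, each $y_i$ at rate $b$, and $x$ at rate $1$.

Let $\chi$ be the character of $D_8$ with $\chi(s)=-1$ and $\chi(y)=1$. It decays at rate $2a$, and the other two nontrivial characters decay at rate at least $2b$. In the two-dimensional representation, the evolution between uses of $x$ is $e^{-uQ}$, where $Q:=a(I-s)+b(I-y)$. The smaller eigenvalue of $Q$ is
\[
\alpha=a+b-\sqrt{a^2+b^2}\in[a/2,a],
\]
and the other is at least $b$. A real unit eigenvector $v$ for $\alpha$ satisfies $\langle sv,v\rangle=a/\sqrt{a^2+b^2}\le1/n$. Consequently,
\begin{equation}\label{eq:kill}
\|e^{-uQ}\,s\,e^{-u'Q}\|\le1/n+e^{-bu}+e^{-bu'}\qquad(u,u'\ge0).
\end{equation}

\emph{The relaxation time.} Deleting generators can only decrease the Dirichlet form. On an irreducible representation that is nontrivial on $\ZZ_p$, keep only the generators $(\id,\pm z_j)$. On the others, delete $(x,0)$, which leaves a product chain on $H$. This shows that the spectral gap is at least $\min\{k/(2t_1),a/2\}$, which tends to infinity.

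\emph{The mixing profile.} We claim that, for fixed $t$,
\begin{equation}\label{eq:profile}
d_\mu(t)\to1\quad\text{if }t<t_1,\qquad\qquad d_\mu(t)\to e^{-t}\quad\text{if }t_1<t<2t_1.
\end{equation}
This implies that $\tmix(\mu)\to t_1$, so the product condition holds. It also rules out cutoff.

For $t\ge t_1$, the steps $(\id,\pm z_j)$ make the cyclic coordinate nearly uniform, even conditionally on all the other steps. It is therefore enough to prove \eqref{eq:profile} on $H$. Given the times at which $x$ is used, the coordinates $X_t^1,\dots,X_t^n\in D_8$ are independent and identically distributed.

If $t<t_1$, then $\sum_i\chi(X_t^i)$ has conditional variance at most $n$ and conditional mean of modulus $ne^{-2at}\gg\sqrt n$. Under $\pi_H$ it has mean $0$ and variance $n$. This proves the first limit.

Now let $t_1<t<2t_1$. With probability $e^{-t}$, the generator $x$ is not used. On that event, $\sum_i\langle X_t^iv,v\rangle$ has variance at most $n$ and mean $ne^{-\alpha t}\ge n^{1-t/(4t_1)+o(1)}\gg\sqrt n$. Under $\pi_H$ it has mean $0$ and variance at most $n$. Hence $\liminf d_\mu(t)\ge e^{-t}$.

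With probability $1-e^{-t}-o(1)$, the generator $x$ is used, and its first use is preceded and followed, within $[0,t]$, by intervals of length $n^{-1/2}$ containing no other use. Condition on such a set of times. By \eqref{eq:kill} and Plancherel's formula, the squared $\ell^2$ distance from uniform of each coordinate is at most
\[
e^{-4at}+2e^{-4bt}+O(n^{-2})=o(1/n).
\]
The conditional law on $H$ is thus within $o(1)$ of uniform, and $\limsup d_\mu(t)\le e^{-t}$. This proves \eqref{eq:profile} and part (i).\qed

\subsection{Sharpness of \texorpdfstring{\eqref{RC}}{(RC)}}
Parts (ii) and (iii) use a common construction. Suppose that $H$ is generated by involutions $s_1,\dots,s_N$ whose images form a basis of $H_\ab\cong\ZZ_2^N$. Suppose also that $\Theta\to\infty$ and $k\to\infty$ satisfy the following conditions.
\begin{enumerate}[label=(\alph*)]
\item $t_p+\log N\ll\Theta$.
\item The walk on $H$ generated by $s_1,\dots,s_N$ has relaxation time $o(\Theta)$.
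\item For each fixed $t>0$, the distance of this walk from uniform at time $t\Theta$ tends to $1$, even if the rate of $s_1$ is lowered to $1-1/\Theta$.
\end{enumerate}
Run this walk on $H$ and, independently, the walk of Lemma~\ref{lem:cyclic} on $\ZZ_p$. Each time $s_1$ is used, replace it with probability $1/\Theta$ by a uniform element of the coset $s_1[H,H]$. The resulting increment measure on $G=H\times\ZZ_p$ is symmetric, and its projection to $G_\ab$ is uniform on $m=2k+N$ elements. By (a), (b) and Lemma~\ref{lem:cyclic}, the relaxation time is $o(\Theta)$.

Fix $t>0$. With probability $e^{-t}$, no replacement occurs by time $t\Theta$, and then (c) applies. Otherwise, condition on the times of the replacements. The conditional law is invariant under $[H,H]$, and by (a) its projection to $G_\ab$ is within $o(1)$ of uniform. Therefore
\[
d_\mu(t\Theta)\to e^{-t}\qquad\text{for every }t>0.
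\]
So the product condition holds and there is no cutoff. It remains to choose $H$, $\Theta$ and $k$.

\begin{proof}[Proof of part \textup{(ii)}]
Let $H:=\mathbb F_2^n\times\mathbb F_2^{\binom n2}$, with multiplication
\[
(u,z)(u',z')=\bigl(u+u',\ z+z'+(u_iu'_j)_{i>j}\bigr).
\]
This group has step $2$ and $R=\binom n2$, and it is generated by the involutions $s_i=(e_i,0)$. Take $\Theta:=\sqrt n$ and $k:=\lceil8\log p/\log n\rceil$.

Then $t_p\le100n^{1/4}$, which gives (a). The hypercube $H_\ab$ has spectral gap $2$, so \eqref{eq:trel} shows that the relaxation time on $H$ is bounded, which gives (b). With high probability, the walk makes at most $2tn^{3/2}$ steps by time $t\Theta$. Words of this length represent only $e^{o(n^2)}$ of the $2^{n(n+1)/2}$ elements of $H$, which gives (c). Finally, $\log|G_\ab|\sim\log p$ and
\[
m=2k+n\sim\frac{16\log p}{\log n}\sim\frac{32\log|G_\ab|}{\log R}.\qedhere
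\]
\end{proof}

\begin{proof}[Proof of part \textup{(iii)}]
Let $H:=(D_{2^{L+1}})^L$, with two generating reflections in each factor. This group has step $L$ and $R=L$. The walk consists of $L$ independent simple random walks on a cycle of length $2^{L+1}$, so its relaxation time is of order $4^L$. Take $\Theta:=4^L\sqrt{\log L}$ and $k:=\lceil2\log p/L\rceil$.

Then $t_p\le100e^L$, so (a) and (b) hold. For (c), sum the leading cosine eigenfunction of the cycle over the $L-1$ coordinates that do not contain $s_1$. At time $t\Theta$ this sum has mean $L^{1-o(1)}$ and variance at most $L$. Under $\pi_H$ it has mean $0$ and variance at most $L$. Finally, $\log|G_\ab|\sim\log p$ and $m=2k+2L\sim4\log|G_\ab|/L$.
\end{proof}

\end{document}
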